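\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\PA}{\mathit{PA}}
\newcommand{\VA}{\mathit{VA}}
\newcommand{\PVA}{\mathit{PVA}}
\newcommand{\KVA}{\mathit{KVA}}
\DeclareMathOperator{\Hom}{Hom}
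\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\title{Local indicability of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the locally indicable Artin groups in a class that contains all spherical, affine, and simply laced ones. In these three families, an Artin group is locally indicable if and only if its diagram has no subdiagram of type $A_4$ or $H_3$. This includes the case $F_4$, left open by Mulholland and Rolfsen. The proof combines unipotent specializations of Burau representations with a faithful action on an infinite tensor power of a quantum group. We also show that the pure virtual Artin group of every Coxeter diagram is locally indicable.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. It is a natural problem to decide which Artin groups have this property. For braid groups the answer follows from the work of Gorin and Lin \cite{GL}: the property holds up to four strands and fails from five on (see also \cite{RR}). Mulholland and Rolfsen \cite{MR} settled every irreducible spherical type except $F_4$.

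Here we solve the problem under an arithmetic condition on the labels, with no restriction on the rank or on the geometry of the Coxeter group. Let $m$ be a Coxeter matrix on a finite set $S$, and let $A$ be its Artin group. The \emph{odd components} of $S$ are the components of the graph that joins $s$ to $t$ when $m(s,t)$ is odd. A \emph{cut} of a subset $T\subseteq S$ is a partition of $T$ into two nonempty parts. It is \emph{uniform} if the finite labels $m(s,t)$ with $s,t$ in different parts are all equal.

\begin{mainthm}[Theorem \ref{thm:main}]
Suppose that, inside each odd component, any two distinct finite labels (including the label $2$) are coprime. The following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is locally indicable;
\item no standard parabolic subgroup of $A$ has a commutator subgroup which is nontrivial, finitely generated, and perfect;
\item every subset of an odd component, with at least two elements, has a uniform cut.
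\end{enumerate}
The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) hold for all Artin groups.
\end{mainthm}

The hypothesis holds for spherical, affine, and even Artin groups, and whenever all finite labels are prime. In the spherical, affine, and simply laced cases, condition (c) says that there is no subdiagram of type $A_4$ or $H_3$ (Corollary \ref{cor:families}). For example, the Artin groups of types $F_4$, $\tilde D_4$, and $\tilde F_4$ are locally indicable.

The obstruction in (b) is the classical one. It appears in \cite{GL,MR}, and commutator subgroups of Artin groups were also studied by Zinde \cite{Zin} and Orevkov \cite{Ore}. Our contribution is to show that there is no other obstruction. Earlier positive results rely on explicit decompositions into free groups, as in the poly-freeness of even Artin groups of FC type \cite{BMP} and of large type \cite{Bla}. We do not use such decompositions. Instead we rely on the recent proof that Artin groups act faithfully on complexes over zigzag algebras \cite{Ope}.

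The groups in (a) are left-orderable \cite{BH}. Their group algebras over any field have no zero divisors and only trivial units \cite{Hig}, and they satisfy the strong Atiyah conjecture \cite{JL}.

\subsection{Outline of the proof and remaining cases}

Suppose that a finitely generated group has a one-parameter family of representations which is unipotent at one point and nontrivial at another. Then a leading term of the family gives a homomorphism onto $\Z$ (Lemma \ref{lem:deformation}). We apply this observation twice.

First, we let $A$ act on an infinite tensor power of $U_q^-(\mathfrak g)$, for a suitable Kac--Moody algebra $\mathfrak g$. At $q=0$, this action records the cohomology modules of complexes over a zigzag algebra, and so it is faithful. At $q=1$, the pure Artin group acts unipotently up to a free abelian quotient. Hence pure Artin groups are locally indicable.

Second, we connect each generalized Burau representation of $A$ to the reflection representation of the Coxeter group. It follows that a subgroup is locally indicable as soon as it is unipotent in one Burau representation. Special parameters then allow us to replace an infinite label by a finite one, to erase edges between odd components, and to merge two vertices that have the same labels to all the others. Condition (c) guarantees that these moves reduce the diagram to isolated vertices.

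We do not obtain a classification for all Coxeter matrices. In general, a necessary condition is that every subset with at least two elements has a cut whose finite labels have a common divisor greater than $1$ (Proposition \ref{prop:perfect}). We do not know whether this is sufficient. The three-generator group with labels $2,3,9$ is an example that the Main Theorem does not cover.

\subsection{Further results}

The next three statements hold for every Coxeter matrix. In spherical type, the first one follows from Marin's theorem that pure Artin groups are residually torsion-free nilpotent \cite{Mar}. His proof specializes a faithful representation, and ours follows the same principle.

\begin{letterthm}[Theorem \ref{thm:pure}]
Pure Artin groups are locally indicable.
\end{letterthm}

\begin{letterthm}[Theorem \ref{thm:odd}]
An Artin group is locally indicable if and only if the Artin groups of its odd components are.
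\end{letterthm}

Bellingeri, Paris, and Thiel \cite{BPT} extended virtual braid groups to arbitrary Coxeter diagrams. With the help of the Yang--Baxter equation, our method also applies to their groups.

\begin{letterthm}[Theorem \ref{thm:virtual}]
Pure virtual Artin groups are locally indicable. In particular, they are left-orderable.
\end{letterthm}

\subsection{Organization of the paper}

Section \ref{sec:background} fixes the notation and states the results that we quote. The action on the tensor power is constructed in Section \ref{sec:action}, and is shown to be faithful in Section \ref{sec:pure}. Only Theorem \ref{thm:pure} is carried over from these two sections. Section \ref{sec:burau} treats Burau representations, Section \ref{sec:classification} contains the classification, and Section \ref{sec:virtual} is about virtual Artin groups.

\section{Background}
\label{sec:background}

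\subsection{Artin groups}

A Coxeter matrix on a finite set $S$ assigns a \emph{label} $m(s,t)=m(t,s)\in\{2,3,\dotsc,\infty\}$ to each pair of distinct elements. The Artin group $A=A(m)$ has generators $\sigma_s$ for $s\in S$. For every finite label it has a relation $\sigma_s\sigma_t\sigma_s\dotsm=\sigma_t\sigma_s\sigma_t\dotsm$, with $m(s,t)$ letters on each side. The \emph{pure Artin group} $\PA$ is the normal closure of the elements $\sigma_s^2$, and $W=A/\PA$ is the Coxeter group. We call $A$ \emph{simply laced} if all labels are $2$ or $3$.

For $T\subseteq S$, the standard parabolic subgroup $A_T=\langle\sigma_s\mid s\in T\rangle$ is the Artin group of the restricted matrix \cite{vdL}. A subdiagram always means such a restriction.

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric form
\[
\langle\alpha_s,\alpha_s\rangle=2,\qquad \langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m(s,t)).
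\]
The group $W$ acts faithfully on $V$ by reflections \cite[Chapter 5]{Hum}. We write $\Phi$ for the set of roots, and $s_\beta\in W$ for the reflection in $\beta\in\Phi$.

\subsection{Locally indicable groups}

Local indicability passes to subgroups and to extensions. We say that a group $G$ acts \emph{unipotently} on a vector space if the space is the union of a chain of subspaces $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\dotsb$ with $(g-1)F_d\subseteq F_{d-1}$ for all $g\in G$ and $d\ge0$. The following lemma is standard.

\begin{lemma}
\label{lem:deformation}
Let $\cO\supseteq\Q$ be a discrete valuation ring with uniformizer $h$. Suppose that a finitely generated group $G$ acts nontrivially on a free $\cO$-module $L$, and unipotently on $L/hL$. Then $G$ maps onto $\Z$.
\end{lemma}

\begin{proof}
It suffices to find a nonzero homomorphism from $G$ to a $\Q$-vector space. If $G$ acts nontrivially on $L/hL$, take the least $d$ such that it acts nontrivially on $F_d$. Then $g\mapsto g-1\in\Hom(F_d/F_{d-1},F_{d-1})$ is such a homomorphism. Otherwise, take the largest $n\geq1$ such that $(g-1)L\subseteq h^nL$ for all $g$, and use $g\mapsto h^{-n}(g-1)\in\End(L/hL)$.
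\end{proof}

\subsection{Quantum groups and crystals}
\label{sec:quantum}

Let $\Gamma$ be a finite graph without loops, with vertex set $I$ and with $N_{ij}$ edges between $i$ and $j$. Let $A_\Gamma$ be the Artin group with labels $2$, $3$, $\infty$ when $N_{ij}$ is $0$, $1$, or at least $2$, respectively.

Let $\mathfrak g$ be the Kac--Moody algebra over $\Q$ whose Cartan matrix has off-diagonal entries $-N_{ij}$. Denote by $(\cdot,\cdot)$ the form on its root lattice, and by $s_i$ the simple reflections. Let $\fn=\bigoplus_{\alpha>0}\fn_\alpha$ be the subalgebra generated by the Chevalley generators $f_i$, where $\fn_\alpha=\mathfrak g_{-\alpha}$.

Let $U=U_q^-(\mathfrak g)$, over $\Q(q)$, and let $*$ be the anti-automorphism of $U$ that fixes every $f_i$. Write $x^{(n)}=x^n/[n]!$. Lusztig's automorphisms $T_i=T''_{i,1}$ of $U_q(\mathfrak g)$ satisfy the relations of $A_\Gamma$, so $T_w$ is defined for every $w$ in the Weyl group. We have $T_i(f_j)=f_j$ if $N_{ij}=0$, and $T_jT_i(f_j)=f_i$ if $N_{ij}=1$. Set
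\[
U^i=U\cap T_i^{-1}(U),\qquad {}^iU=T_i(U^i)=(U^i)^*.
\]
We need the following facts.

\smallskip\noindent\textbf{(Q1)} \cite[\S37.2, \S38.1]{Lus}. We have $U=\bigoplus_{n\geq0}U^if_i^{(n)}=\bigoplus_{n\geq0}f_i^{(n)}\,{}^iU$. The algebra $U^i$ is generated by the elements
\[
x_{j,n}=\sum_{r+s=n}(-1)^rq^{r(N_{ij}-n+1)}f_i^{(s)}f_jf_i^{(r)}\qquad(j\neq i,\ 0\le n\le N_{ij}),
\]
and $T_i(x_{j,n})=x_{j,N_{ij}-n}^*$.

\smallskip\noindent\textbf{(Q2)} \cite[Theorem 1.1 and Section 3]{Kim}. Suppose that $N_{ij}\le1$, and let $w$ be the longest element of $\langle s_i,s_j\rangle$. Then $U$ is spanned by products $xu$, where $u$ lies in the subalgebra generated by $f_i,f_j$ and $x\in U\cap T_w^{-1}(U)$. Such an $x$ satisfies $T_v(x)\in U$ for every $v\in\langle s_i,s_j\rangle$. (We have applied $*$ to the statements of \cite{Kim}.)

\smallskip
Let $(\cL,\cB)$ be the crystal basis of $U$ at $q=0$, with operators $\tilde e_i,\tilde f_i$, functions $\varepsilon_i$, and their starred versions \cite{Kas1,Kas2}. When $i$ is fixed, we write
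\[
b^\flat=\tilde e_i^{\,\varepsilon_i(b)}b,\qquad b^\sharp=(\tilde e_i^*)^{\varepsilon_i^*(b)}b.
\]

\noindent\textbf{(Q3)} \cite{Kas1,Kas2}. The two decompositions in (Q1) restrict to
\[
\cL=\bigoplus_n(\cL\cap U^i)f_i^{(n)}=\bigoplus_nf_i^{(n)}(\cL\cap{}^iU).
\]
Modulo $q$, the elements of $\cB$ with $\varepsilon_i^*=0$ form a basis of $\cL\cap U^i$, and those with $\varepsilon_i=0$ form a basis of $\cL\cap{}^iU$. In the two decompositions, $b\in\cB$ is written as $b^\sharp f_i^{(\varepsilon_i^*(b))}$ and as $f_i^{(\varepsilon_i(b))}b^\flat$.

\smallskip\noindent\textbf{(Q4)} \cite[\S3.4]{Sai}. We have $T_i(\cL\cap U^i)=\cL\cap{}^iU$. Modulo $q$, this gives a bijection $\Lambda_i\colon\{\varepsilon_i^*=0\}\to\{\varepsilon_i=0\}$, the \emph{Saito reflection}. It satisfies $\Lambda_i(b)=(\tilde f_i^*)^n\,b^\flat$, where $n$ is determined by $\wt\Lambda_i(b)=s_i\wt b$.

\subsection{Preprojective algebras}

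Let $\Pi$ be the preprojective algebra of $\Gamma$ over $\C$. All our $\Pi$-modules are finite-dimensional and nilpotent. Fix $i\in I$, and let $S_i$ be the corresponding simple module. The \emph{$i$-socle} of $M$ is its largest submodule which is a sum of copies of $S_i$, and the \emph{$i$-top} is its largest such quotient. Let $M^\flat$ be the quotient of $M$ by its $i$-socle, and let $M^\sharp$ be the kernel of the map to the $i$-top. Since $\Ext^1(S_i,S_i)=0$, the module $M^\sharp$ has zero $i$-top.

Kashiwara and Saito identify $\cB$ with the set of irreducible components of the varieties of nilpotent $\Pi$-modules, so that $-\wt$ is the dimension vector \cite[\S5.2 and Theorem 5.3.2]{KS}. Up to composing with $*$, we may take $\varepsilon_i$ and $\varepsilon_i^*$ to be the generic dimensions of the $i$-socle and the $i$-top. The operations $M\mapsto M^\flat$ and $M\mapsto M^\sharp$ then take a dense open subset of the component $b$ dominantly to the components $b^\flat$ and $b^\sharp$.

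Call $M$ \emph{generic} if its orbit is dense in a component, and denote that component by $b(M)$. If $M$ is generic, it follows that $M^\flat$ and $M^\sharp$ are generic, and that
\begin{equation}
\label{eq:KS}
b(M^\flat)=b(M)^\flat,\qquad b(M^\sharp)=b(M)^\sharp.
\end{equation}
A module with $\Ext^1(M,M)=0$ has an open orbit, so it is generic.

\subsection{Zigzag algebras and spherical twists}
\label{sec:zigzag}

Replace each edge of $\Gamma$ by two opposite arrows $a,a^*$. The \emph{zigzag algebra} $Z$ is the graded $\C$-algebra with the following basis: the vertex idempotents in degree $0$, the arrows in degree $1$, and one element $\xi_i$ of degree $2$ at each vertex. The product of $a$ and $a^*$ is $\xi_i$, where $i$ is the base point of this loop. All other products of two arrows vanish.

Let $\cK$ be the bounded homotopy category of finitely generated graded projective $Z$-modules. Let $P_i$ be the indecomposable projective at $i$. The shift $\langle1\rangle$ raises internal degrees, and $[1]$ lowers cohomological degrees. Put
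\[
\{1\}=\langle1\rangle[1],\qquad \Hom^n(E,F)=\bigoplus_{r\in\Z}\Hom_{\cK}(E,F\{r\}[n]).
\]
Then $\Hom^n(P_i,P_j)$ is the degree $n$ part of $Z$ between $i$ and $j$. Since $Z$ has a nondegenerate symmetric trace of degree $-2$, we have
\begin{equation}
\label{eq:CY}
\Hom^n(E,F)\cong\Hom^{2-n}(F,E)^*.
\end{equation}
The \emph{twist} $\Sigma_i$ sends $E$ to the cone of the evaluation map
\[
\bigoplus_{n,r}\Hom_{\cK}(P_i\{r\}[-n],E)\otimes P_i\{r\}[-n]\longrightarrow E.
\]
The twists are autoequivalences and satisfy the relations of $A_\Gamma$ \cite{HK,ST}. Thus $A_\Gamma$ acts on the isomorphism classes of $\cK$. Note that $\Sigma_iP_i\cong P_i\{2\}[-1]$.

\begin{theorem}[\cite{Ope}]
\label{thm:categorical}
For every Artin group $A$ there are a graph $\Gamma$, a subset $J\subseteq I$, and a homomorphism $\iota\colon A\to A_\Gamma$ such that:
\begin{enumerate}[(i)]
\item each $\iota(\sigma_s)$ is a product of pairwise commuting generators $\sigma_i$ with $i\notin J$;
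\item if $\iota(g)P_j\cong P_j$ for all $j\in J$, then $g=1$.
\end{enumerate}
\end{theorem}

In the notation of \cite[\S1.2]{Ope}, part (ii) is the equality $H(S,1)=A_X$ for $X=\varnothing$. The graph $\Gamma$ is the unfolded graph of \cite[Section 2]{Ope}, and $J$ consists of the vertices over the framing color. The algebra used there becomes $Z$ once we choose trace-dual bases of opposite arrows. The map $\iota$ sends $\sigma_s$ to the product of the generators over $s$. It respects the relations by Matsumoto's theorem, because reduced expressions in finite parabolic subgroups unfold to reduced expressions \cite[\S2.3]{Ope}.

\begin{remark}
\label{rem:bipartite}
We may take $\Gamma$ to be bipartite. Indeed, let $\Gamma'$ be its bipartite double cover, with vertex set $I\times\Z/2$. The rule $\sigma_i\mapsto\sigma_{(i,0)}\sigma_{(i,1)}$ defines a homomorphism $A_\Gamma\to A_{\Gamma'}$. The functor $P_i\langle n\rangle\mapsto P_{(i,n)}\langle n\rangle$ is fully faithful, and its image has no morphisms to or from the remaining indecomposable graded projectives. So it intertwines $\Sigma_i$ with $\Sigma_{(i,0)}\Sigma_{(i,1)}$, and the theorem holds for $\Gamma'$ and $J\times\{0\}$.
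\end{remark}

\section{An action on an infinite tensor power}
\label{sec:action}

In this section we construct a representation of $A_\Gamma$ over $\Q(q)$, and describe it at $q=0$ and at $q=1$. It is modeled on the braid symmetries of bosonic extensions, due to Kashiwara, Kim, Oh, and Park \cite{KKOP}. We need only the linear structure, and we verify the relations directly.

Let $\V=\bigotimes_{k\in\Z}U$ be the restricted tensor product, in which almost all factors are $1$. By (Q1), there is a linear automorphism $\Theta_i$ of $\V$ such that
\begin{equation}
\label{eq:theta}
\Theta_i\Big(\bigotimes_k x_kf_i^{(n_k)}\Big)=\bigotimes_k f_i^{(n_{k-1})}T_i(x_k)\qquad(x_k\in U^i).
\end{equation}

\begin{lemma}
The assignment $\sigma_i\mapsto\Theta_i$ defines an action of $A_\Gamma$ on $\V$.
\end{lemma}

\begin{proof}
Suppose that $N_{ij}=1$, and let $w=s_is_js_i$. By (Q2) and the PBW basis of type $A_2$, the space $\V$ is spanned by tensors $\bigotimes_kx_ku_k$ with $x_k\in U\cap T_w^{-1}(U)$ and
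\[
u_k=f_j^{(c_k)}\,T_i^{-1}(f_j)^{(b_k)}\,f_i^{(a_k)}.
\]
If we apply $\Theta_i$, $\Theta_j$, and $\Theta_i$ in turn, the $k$-th factor becomes
\begin{gather*}
f_i^{(a_{k-1})}\,T_i(x_k)\,T_i(f_j)^{(c_k)}\cdot f_j^{(b_k)},\\
f_j^{(b_{k-1})}\,T_j(f_i)^{(a_{k-1})}\,T_jT_i(x_k)\cdot f_i^{(c_k)},\\
f_i^{(c_{k-1})}\,T_i(f_j)^{(b_{k-1})}\,f_j^{(a_{k-1})}\,T_w(x_k).
\end{gather*}
Formula \eqref{eq:theta} applies at each step, because by (Q2) the expression before the dot lies in $U^j$ in the first line and in $U^i$ in the second.

Let $\omega$ be the automorphism of the subalgebra generated by $f_i,f_j$ that exchanges them. Since $T_i(f_j)=T_j^{-1}(f_i)=\omega(T_i^{-1}(f_j))$, the last line equals $\omega(u_{k-1})T_w(x_k)$. By linearity, this description holds for arbitrary $u_k$ in that subalgebra. It is symmetric in $i$ and $j$, which gives the braid relation.

If $N_{ij}=0$, the same computation with $u_k=f_j^{(b_k)}f_i^{(a_k)}$ and $w=s_is_j$ shows that both $\Theta_i\Theta_j$ and $\Theta_j\Theta_i$ send $\bigotimes_kx_ku_k$ to $\bigotimes_ku_{k-1}T_w(x_k)$.
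\end{proof}

Let $\hat\cB$ be the set of sequences $(b_k)_{k\in\Z}$ in $\cB$ with almost all terms equal to $1$. It is a basis of $\bigotimes_k\cL$ modulo $q$. By (Q3) and (Q4), $\Theta_i$ maps $\bigotimes_k\cL$ onto itself and induces the following permutation of $\hat\cB$:
\begin{equation}
\label{eq:crystal}
(b_k)_k\longmapsto\Big(\tilde f_i^{\,\varepsilon_i^*(b_{k-1})}\Lambda_i(b_k^\sharp)\Big)_k.
\end{equation}
Thus $A_\Gamma$ acts on $\hat\cB$, and an element which is trivial on $\V$ is trivial on $\hat\cB$. In finite type, this is Park's action on the extended crystal \cite{Par}.

We turn to $q=1$. Let $\cO=\Q[q]_{(q-1)}$, and let $U_\cO\subseteq U$ be the $\cO$-subalgebra generated by the $f_i$. Its weight spaces are free of finite rank, and $U_\cO/(q-1)U_\cO$ is the enveloping algebra $U(\fn)$ \cite[\S33.1]{Lus}. Put $\V_\cO=\bigotimes_kU_\cO$. This is a free $\cO$-module that spans $\V$.

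\begin{proposition}
\label{prop:classical}
The group $A_\Gamma$ preserves $\V_\cO$. There is a homomorphism from $\PA_\Gamma$ to a free abelian group whose kernel acts unipotently on $\V_\cO/(q-1)\V_\cO$.
\end{proposition}

\begin{proof}
Fix $i$, and let $U^i_\cO$ be the $\cO$-algebra generated by the elements $x_{j,n}$. At $q=1$ these become $(\ad f_i)^nf_j/n!$, and they generate the Lie algebra $\fn^i=\bigoplus_{\alpha\ne\alpha_i}\fn_\alpha$. By (Q1) we have $T_i(U^i_\cO)=(U^i_\cO)^*$. The PBW theorem and Nakayama's lemma, applied in each weight, give
\[
U_\cO=\bigoplus_nU^i_\cO f_i^{(n)}=\bigoplus_nf_i^{(n)}T_i(U^i_\cO).
\]
Hence $\Theta_i\V_\cO=\V_\cO$, and both $U^i_\cO$ and $T_i(U^i_\cO)$ reduce to $U(\fn^i)$.

At $q=1$ we have $x_{j,n}^*=(-1)^nx_{j,n}$. So the reduction of $T_i$ comes from an automorphism $\bar T_i$ of $\fn^i$, which sends $x_{j,n}$ to $(-1)^{N_{ij}-n}x_{j,N_{ij}-n}$. Checking on these generators, we see that $\bar T_i(\fn_\alpha)=\fn_{s_i\alpha}$, and that $\bar T_i^2$ acts on $\fn_\alpha$ as $(-1)^{(\alpha,\alpha_i)}$.

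Filter $\V_\cO/(q-1)\V_\cO=\bigotimes_kU(\fn)$ by the total PBW degree. The associated graded space is the symmetric algebra of $\fn[t^{\pm1}]$, where $\fn t^k$ comes from the $k$-th factor. By \eqref{eq:theta}, $\Theta_i$ preserves the filtration. Its action on the symmetric algebra is induced by the $\Q[t^{\pm1}]$-linear map $\theta_i$ of $\fn[t^{\pm1}]$ given by
\[
\theta_i|_{\fn^i}=\bar T_i,\qquad\theta_i(f_i)=tf_i.
\]
Therefore the kernel of the action of $A_\Gamma$ on $\fn[t^{\pm1}]$ is unipotent on $\V_\cO/(q-1)\V_\cO$.

For a positive real root $\beta$, let $d_\beta$ act on $\fn_\beta[t^{\pm1}]$ as $t^2$, and on $\fn_\alpha[t^{\pm1}]$ as $(-1)^{(\alpha,\beta)}$ for $\alpha\ne\beta$. These operators are a basis of a free abelian group. We have $\theta_i^2=d_{\alpha_i}$ and $\theta_id_\beta\theta_i^{-1}=d_{\beta'}$, where $\beta'$ is the positive root among $\pm s_i\beta$. So this group contains the image of $\PA_\Gamma$.
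\end{proof}

\section{Pure Artin groups}
\label{sec:pure}

In this section we compare the action \eqref{eq:crystal} with the action on $\cK$. For single modules, the relation between reflection functors and Saito reflections is due to Baumann and Kamnitzer \cite{BK}. We need a version for complexes. Throughout the section, $\Gamma$ is bipartite.

A summand $P_i\langle r\rangle$ in cohomological degree $n$ is said to have \emph{level} $n+r$. In a minimal complex, an entry of the differential preserves the level if it has degree $1$, and lowers it by one if it has degree $2$. So the summands of level at most $k$ form a subcomplex. These subcomplexes are the truncations for the canonical bounded $t$-structure of $\cK$, whose heart consists of the linear complexes, namely those of level $0$. We write $H^k$ for its cohomology functors.

The differential of a linear complex has the form $\sum_aa\otimes M_a$, where the $M_a$ are maps between multiplicity spaces. It squares to zero exactly when $\sum_aM_{a^*}M_a=0$ at each vertex, the sum being over the outgoing arrows. If we orient $\Gamma$ from one side of the bipartition to the other, these are the preprojective relations. So the heart is the category of finite-dimensional graded $\Pi$-modules. Here $P_i$ corresponds to $S_i$, and $\{1\}$ corresponds to the shift of the grading. For $M,N$ in the heart, $\Hom^0(M,N)$ and $\Hom^1(M,N)$ are therefore the groups $\Hom_\Pi$ and $\Ext^1_\Pi$ of the underlying ungraded modules. We omit the shifts $\{r\}$ when we write exact sequences of modules.

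Call $E\in\cK$ \emph{rigid} if $\Hom^1(E,E)=0$. Every $P_i$ is rigid, and $A_\Gamma$ preserves rigidity. The next statement is a form of Mukai's lemma (compare \cite[Section 2]{HMS}).

\begin{lemma}
\label{lem:mukai}
If $E$ is rigid, then every $H^k(E)$ is a generic module.
\end{lemma}

\begin{proof}
Take $E$ minimal. Let $X$ be its subcomplex of level at most $k$, and let $Y=E/X$. Then $\Hom^0(X,Y)=0$, so $\Hom^2(Y,X)=0$ by \eqref{eq:CY}. The endomorphism complex of $E$ has a three-step filtration. Starting from the subcomplex, the cohomologies of its pieces are
\[
\Hom^\bullet(Y,X),\qquad\Hom^\bullet(X,X)\oplus\Hom^\bullet(Y,Y),\qquad\Hom^\bullet(X,Y).
\]
By the two vanishings, the middle piece in degree $1$ survives as a subquotient of $\Hom^1(E,E)$. So $X$ and $Y$ are rigid. Truncating twice, we find that $H^k(E)$ has no self-extensions.
\end{proof}

For rigid $E$ we can thus define $\mathbf b(E)=\big(b(H^kE)\big)_k\in\hat\cB$.

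\begin{proposition}
\label{prop:equivariant}
The map $\mathbf b$ is $A_\Gamma$-equivariant.
\end{proposition}

\begin{proof}
Fix $i$. First let $M$ be an object of the heart with zero $i$-top. By \eqref{eq:CY}, $\Hom^n(P_i,M)$ vanishes unless $n=0,1$. The triangle that defines $\Sigma_iM$ shows that this object lies in the heart, and gives an exact sequence
\[
0\to M^\flat\to\Sigma_iM\to\Ext^1(S_i,M)\otimes S_i\to0.
\]
As a quotient of $M$, the module $M^\flat$ has zero $i$-top. Hence
\begin{equation}
\label{eq:core}
(\Sigma_iM)^\sharp=M^\flat.
\end{equation}
The same triangle shows that $\Sigma_i$ acts on dimension vectors as $s_i$. Moreover $\Sigma_iM$ has zero $i$-socle, because $\Hom^0(P_i,\Sigma_iM)=\Hom^0(P_i[1],M)=0$.

Now let $E$ be rigid. Put $M_k=H^k(E)$ and $b_k=b(M_k)$, and let $a_k=\varepsilon_i^*(b_k)$ be the dimension of the $i$-top of $M_k$. Apply $\Sigma_i$ to the sequence $0\to M_k^\sharp\to M_k\to S_i^{a_k}\to0$. We obtain $H^0(\Sigma_iM_k)=\Sigma_i(M_k^\sharp)$ and $H^1(\Sigma_iM_k)=S_i^{a_k}$, and there is no other cohomology. So the module $N_k=H^k(\Sigma_iE)$ fits into an exact sequence
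\[
0\to S_i^{a_{k-1}}\to N_k\to\Sigma_i(M_k^\sharp)\to0.
\]
The quotient has zero $i$-socle, and therefore it equals $N_k^\flat$.

By Lemma \ref{lem:mukai}, both $M_k$ and $N_k$ are generic. From \eqref{eq:KS} and \eqref{eq:core} we get
\[
b(N_k)=\tilde f_i^{\,a_{k-1}}b(N_k^\flat),\qquad b(N_k^\flat)^\sharp=(b_k^\sharp)^\flat,\qquad\wt b(N_k^\flat)=s_i\wt b_k^\sharp.
\]
By (Q4), the last two equalities say that $b(N_k^\flat)=\Lambda_i(b_k^\sharp)$. Thus $\mathbf b(\Sigma_iE)$ is given by \eqref{eq:crystal}. Equivariance under $\sigma_i^{-1}$ follows by applying this to $\Sigma_i^{-1}E$.
\end{proof}

\begin{theorem}
\label{thm:pure}
The pure Artin group of every Coxeter matrix is locally indicable.
\end{theorem}

\begin{proof}
Take $\Gamma$, $J$, and $\iota$ as in Theorem \ref{thm:categorical} and Remark \ref{rem:bipartite}. We claim that $A$ acts faithfully on $\V$ through $\iota$.

Suppose that $g$ acts trivially, and let $j\in J$. By Proposition \ref{prop:equivariant}, we have $\mathbf b(\iota(g)P_j)=\mathbf b(P_j)$. Comparing weights, we see that the only nonzero cohomology of $\iota(g)P_j$ is $S_j$, in degree $0$. So $\iota(g)P_j\cong P_j\{r\}$ for some $r$. The Grothendieck group of $\cK$ has the classes of the $P_i\langle n\rangle$ as a basis, and a twist $\Sigma_i^{\pm1}$ with $i\ne j$ does not change the coefficients of the $P_j\langle n\rangle$. Therefore $r=0$. Theorem \ref{thm:categorical} now gives $g=1$.

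Let $G\le\PA$ be nontrivial and finitely generated. By part (i) of Theorem \ref{thm:categorical}, $\iota(G)\le\PA_\Gamma$. If $G$ has nontrivial image in the free abelian group of Proposition \ref{prop:classical}, then it maps onto $\Z$. Otherwise we apply Lemma \ref{lem:deformation} to $\V_\cO$.
\end{proof}

\section{Unipotent specializations of Burau representations}
\label{sec:burau}

In this section we extend Theorem \ref{thm:pure} to subgroups that need not be pure. We then obtain three operations on Coxeter matrices whose kernels are locally indicable.

\begin{definition}
A \emph{weight} for $m$ is a function $v\colon S\to\C^*$ which is constant on odd components. A complex matrix $c=(c_{st})_{s,t\in S}$ is \emph{admissible} for $m$, with weight $v$, if:
\begin{enumerate}[(i)]
\item $c_{ss}=1+v_s^2$;
\item $c_{st}=c_{ts}=0$ when $m(s,t)=2$;
\item $c_{st}c_{ts}=v_s^2+v_t^2+2\cos(2\pi/m(s,t))\,v_sv_t$ when $3\le m(s,t)<\infty$.
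\end{enumerate}
\end{definition}

Admissible matrices exist for every weight, and the entries for different pairs $\{s,t\}$ can be chosen independently. Each admissible matrix defines a \emph{Burau representation} $\rho_c$ of $A$ on $\C^S$, by
\[
\rho_c(\sigma_s)e_t=e_t-c_{st}e_s.
\]
Up to signs, these are the reflection representations of Curtis, Iwahori, and Kilmoyer \cite[Section 9]{CIK}. Degenerate parameters are allowed, since the relation between $\sigma_s$ and $\sigma_t$ is a closed condition and (iii) defines an irreducible hypersurface. The Gram matrix $c^0=(\langle\alpha_s,\alpha_t\rangle)$ is admissible with weight $1$, and $\ker\rho_{c^0}=\PA$.

\begin{theorem}
\label{thm:criterion}
A subgroup of $A$ that acts unipotently in some Burau representation is locally indicable.
\end{theorem}

\begin{proof}
Let $c$ be admissible with weight $v$. We first construct admissible matrices $c(z)$, whose entries are entire functions of $z$, such that $c(0)=c$ and $c(1)=c^0$.

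Choose logarithms of the $v_s$ which are constant on odd components, and use the weight $v_s(z)=v_s^{1-z^2}$. This determines the diagonal entries. Use $0$ for the pairs with label $2$, and interpolate linearly for the pairs with label $\infty$. For any other pair, let $p(z)$ be the right-hand side of (iii) for the weight $v(z)$. Then $p(0)=c_{st}c_{ts}$ and $p(1)=(c^0_{st})^2\ne0$. If one of the two entries is nonzero, say $c_{st}$, put
\[
c_{st}(z)=c_{st}\,(c^0_{st}/c_{st})^z
\]
for some choice of logarithm. If both vanish, put $c_{st}(z)=zc^0_{st}$. In both cases let $c_{ts}(z)=p(z)/c_{st}(z)$. In the second case this function is entire and vanishes at $0$, because $p$ is even and $p(0)=0$.

Now let $G\le A$ be nontrivial, finitely generated, and unipotent under $\rho_c$. If $G\le\PA$, then $G$ maps onto $\Z$ by Theorem \ref{thm:pure}. Otherwise $G$ acts nontrivially at $z=1$. Taking Taylor series at $0$, we get a nontrivial action on $\C[[z]]^S$ which is unipotent modulo $z$. Lemma \ref{lem:deformation} applies.
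\end{proof}

\begin{lemma}[Filling infinite labels]
\label{lem:fill}
Let $m'$ be obtained from $m$ by replacing some infinite labels with finite ones. The kernel of the natural map $A(m)\to A(m')$ is locally indicable.
\end{lemma}

\begin{proof}
A matrix which is admissible for $m'$ is also admissible for $m$, and the kernel acts trivially in its Burau representation. Apply Theorem \ref{thm:criterion}.
\end{proof}

\begin{lemma}[Erasing even edges]
\label{lem:erase}
Let $C$ be an odd component, and let $n\ge4$ be even. Let $m'$ be obtained from $m$ by replacing with $2$ every label $n$ between $C$ and $S\setminus C$. The kernel of the natural map $A(m)\to A(m')$ is locally indicable.
\end{lemma}

\begin{proof}
Take the weight $-e^{2\pi i/n}$ on $C$ and $1$ elsewhere. For every changed pair, the right-hand side of (iii) vanishes. So there is an admissible matrix for $m$ with $c_{st}=c_{ts}=0$ on all those pairs. It is also admissible for $m'$, and the kernel acts trivially under $\rho_c$.
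\end{proof}

Two distinct elements $a,b\in S$ are \emph{twins} if $m(a,t)=m(b,t)$ for all $t\notin\{a,b\}$. In this case there is a retraction $A\to A_{S\setminus\{b\}}$ that sends $\sigma_b$ to $\sigma_a$.

\begin{lemma}[Merging twins]
\label{lem:twins}
If $a,b$ are twins and $m(a,b)$ is finite, the kernel of this retraction is locally indicable.
\end{lemma}

\begin{proof}
Let $n=m(a,b)$ and $v=e^{\pi i/n}$. Choose an admissible matrix $c'$ on $S\setminus\{b\}$ with constant weight $v$. Let $s\mapsto\bar s$ be the map that sends $b$ to $a$ and fixes the other elements, and put $c_{st}=c'_{\bar s\bar t}$.

To see that $c$ is admissible, we only have to check the pair $\{a,b\}$, for which $c_{ab}=c_{ba}=1+v^2$. If $n=2$, this number is $0$. If $n\ge3$, we have
\[
(1+v^2)^2=v^2(v+v^{-1})^2=v^2\big(2+2\cos(2\pi/n)\big),
\]
as required.

The map $e_s\mapsto e_{\bar s}$ intertwines $\rho_c$ with the pullback of $\rho_{c'}$. Its kernel is spanned by $e_a-e_b$, which is fixed by $A$. So the kernel of the retraction acts unipotently under $\rho_c$.
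\end{proof}

\section{The classification}
\label{sec:classification}

We begin with the two positive results, which need no hypothesis on the labels.

\begin{theorem}
\label{thm:odd}
An Artin group $A$ is locally indicable if and only if $A_C$ is locally indicable for every odd component $C$.
\end{theorem}

\begin{proof}
The groups $A_C$ are subgroups of $A$. Conversely, every label between different odd components is even or infinite. By Lemma \ref{lem:fill} and repeated use of Lemma \ref{lem:erase}, we can change all these labels to $2$. These steps do not alter the odd components. So $A\to\prod_CA_C$ is a composition of homomorphisms with locally indicable kernels.
\end{proof}

\begin{proposition}
\label{prop:uniform}
If every subset of $S$ with at least two elements has a uniform cut, then $A$ is locally indicable.
\end{proposition}

\begin{proof}
Choose a uniform cut of $S$, then one of each part, and continue until all parts are singletons. The result is a rooted binary tree with leaf set $S$. Mark each internal node with the finite label of its cut, or with $2$ if there is none. Let $m'(s,t)$ be the mark of the lowest common ancestor of $s$ and $t$. Then $m'$ agrees with $m$ wherever $m$ is finite. By Lemma \ref{lem:fill}, it suffices to treat $A(m')$.

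We use induction on $|S|$, the case $|S|\le1$ being clear. The tree has two leaves $a,b$ with the same parent. They are twins for $m'$. The restriction of $m'$ to $S\setminus\{b\}$ again comes from a marked binary tree, so its Artin group is locally indicable. Lemma \ref{lem:twins} completes the induction.
\end{proof}

The obstruction is an Alexander polynomial computation, in the spirit of \cite{GL,MR}. The finite generation statement is a special case of the results of \cite{MMV}, but we give the short argument.

\begin{proposition}
\label{prop:perfect}
Let $T\subseteq S$ have at least two elements. Suppose that there are no cut of $T$ and integer $d>1$ such that $d$ divides all finite labels across the cut. Then the commutator subgroup of $A_T$ is nontrivial, finitely generated, and perfect.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of the homomorphism $A_T\to\Z$ that sends every generator to $1$. It is nontrivial because $|T|\ge2$. For $s,t\in T$ with a finite label, put $N_{st}=N\cap A_{\{s,t\}}$. The group $A_{\{s,t\}}$ has a central element of nonzero degree. So $N_{st}\times\Z$ has finite index in it, and $N_{st}$ is finitely generated.

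Let $N'$ be generated by all the $N_{st}$. By hypothesis every cut has a finite label, so the graph of finite labels on $T$ is connected. Hence $N'$ contains $\sigma_u\sigma_s^{-1}$ and $\sigma_u^{-1}\sigma_s$ for all $s,u\in T$. Since $\sigma_s$ normalizes $N_{st}$, it follows that $\sigma_u^{\pm1}N_{st}\sigma_u^{\mp1}\subseteq N'$. Thus $N'$ is normal, and all generators have the same image in $A_T/N'$. So $N=N'$ is finitely generated.

Suppose that $N$ is not perfect. Then $\Hom(N,\Bbbk)$ is nonzero and finite-dimensional for some algebraically closed field $\Bbbk$. Fix $u\in T$. There are $\phi\neq0$ in this space and $\lambda\in\Bbbk^*$ such that $\phi(\sigma_ux\sigma_u^{-1})=\lambda\phi(x)$ for all $x\in N$. Let $A_T=N\rtimes\langle\sigma_u\rangle$ act on $\Bbbk$, with $x\in N$ translating by $\phi(x)$ and $\sigma_u$ multiplying by $\lambda$. Then $\sigma_s$ acts as $z\mapsto\lambda z+y_s$, where $y_u=0$ and the $y_s$ are not all zero. For a finite label, the braid relation gives
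\[
(y_s-y_t)\sum_{j=0}^{m(s,t)-1}(-\lambda)^j=0.
\]
Cut $T$ according to whether $y_s$ is zero. For each finite label across this cut, the sum vanishes. If $-\lambda\ne1$, all these labels are divisible by the order of $-\lambda$. If $-\lambda=1$, the characteristic of $\Bbbk$ is positive and divides them all. Both cases contradict the hypothesis.

So $N=[N,N]\subseteq[A_T,A_T]\subseteq N$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every Artin group, the conditions of the Main Theorem satisfy (c) $\Rightarrow$ (a) $\Rightarrow$ (b). If distinct finite labels inside each odd component are coprime, then also (b) $\Rightarrow$ (c).
\end{theorem}

\begin{proof}
The first implication is Proposition \ref{prop:uniform} together with Theorem \ref{thm:odd}. The second holds because a perfect group does not map onto $\Z$.

For the last one, let $T$ be a subset of an odd component, with $|T|\ge2$ and no uniform cut. Every cut of $T$ has two distinct finite labels, and these are coprime. By Proposition \ref{prop:perfect}, condition (b) fails.
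\end{proof}

\begin{corollary}
\label{cor:families}
A spherical, affine, or simply laced Artin group is locally indicable if and only if its diagram has no subdiagram of type $A_4$ or $H_3$. The irreducible spherical and affine types with this property are
\begin{gather*}
A_1,\ A_2,\ A_3,\ B_2,\ B_3,\ B_4,\ D_4,\ F_4,\ I_2(m),\\
\tilde A_1,\ \tilde A_2,\ \tilde A_3,\ \tilde B_3,\ \tilde B_4,\ \tilde C_2,\ \tilde C_3,\ \tilde C_4,\ \tilde D_4,\ \tilde F_4,\ \tilde G_2.
\end{gather*}
\end{corollary}

\begin{proof}
In all these cases, each odd component is simply laced or of type $I_2(m)$, $H_3$, or $H_4$. So Theorem \ref{thm:main} applies. The diagrams $A_4$ and $H_3$ have no uniform cut, whereas every set of two elements has one.

It remains to consider a simply laced diagram with at least two vertices and no subdiagram $A_4$. By Seinsche's theorem \cite{Sei}, this graph or its complement is disconnected. That gives a cut whose labels are all $2$ or all $3$. The list is read off from the spherical and affine diagrams.
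\end{proof}

\section{Pure virtual Artin groups}
\label{sec:virtual}

In this section we apply Theorem \ref{thm:criterion} to the groups of \cite{BPT}. The \emph{virtual Artin group} $\VA$ is a quotient of $A*W$, in which we write $\tau_w$ for the element $w\in W$. For each ordered pair $s,t$ with a finite label, it has the relation
\[
\tau_w\sigma_s\tau_w^{-1}=\sigma_r,
\]
where $w$ is the alternating word in $s,t$ of length $m(s,t)-1$ that ends in $t$, and $r\in\{s,t\}$ is defined by $w\alpha_s=\alpha_r$.

There are two homomorphisms $\pi_P,\pi_K\colon\VA\to W$ that send $\tau_w$ to $w$. They are determined by $\pi_P(\sigma_s)=s$ and $\pi_K(\sigma_s)=1$. The \emph{pure virtual Artin group} is $\PVA=\ker\pi_P$. We also put $\KVA=\ker\pi_K$.

By \cite[Theorem 2.3]{BPT}, $\KVA$ is an Artin group, possibly of infinite rank. Its generators are $\delta_\beta=\tau_w\sigma_s\tau_w^{-1}$, for $\beta=w\alpha_s\in\Phi$. The label of $\{\beta,\gamma\}$ is $m(s,t)$ if $(\beta,\gamma)=(w\alpha_s,w\alpha_t)$ for some $w,s,t$ with $m(s,t)$ finite, and it is $\infty$ otherwise.

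\begin{lemma}
\label{lem:both}
The group $\PVA\cap\KVA$ is locally indicable.
\end{lemma}

\begin{proof}
A finitely generated subgroup $G$ lies in the Artin group generated by the $\delta_\beta$ for $\beta$ in a finite set $T\subseteq\Phi$. By the description of the labels, the matrix $c=(\langle\beta,\gamma\rangle)_{\beta,\gamma\in T}$ is admissible with weight $1$. Define $p\colon\C^T\to V\otimes\C$ by $p(e_\beta)=\beta$. Then
\[
\rho_c(\delta_\beta)x=x-\langle\beta,p(x)\rangle e_\beta.
\]
So $\ker p$ is fixed pointwise, and $p$ intertwines $\rho_c(\delta_\beta)$ with $s_\beta=\pi_P(\delta_\beta)$. Since $\pi_P(G)=1$, the group $G$ acts unipotently. Apply Theorem \ref{thm:criterion}.
\end{proof}

To treat the rest of $\PVA$, we connect the trivial representation to $\pi_K$. Let $K$ be the field of fractions of the symmetric algebra of $V$. Let $\mathcal R\subseteq K(z)$ be the ring of rational functions without poles at $z=0$ and $z=\infty$. In the ordinary group ring $\mathcal R[W]$, put
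\[
R_\beta=\frac{\beta+zs_\beta}{\beta+z}\qquad(\beta\in\Phi).
\]
These are units, because $R_\beta R_{-\beta}=1$. They are the rational $R$-matrices of a root system (see \cite{Che}). We recall why they satisfy the Yang--Baxter equation for every finite label.

\begin{lemma}
\label{lem:YB}
Suppose that $n=m(s,t)$ is finite. Let $\beta_1,\dotsc,\beta_n$ be the positive roots of $\langle s,t\rangle$, in their angular order from $\alpha_s$ to $\alpha_t$. Then $R_{\beta_1}\dotsm R_{\beta_n}=R_{\beta_n}\dotsm R_{\beta_1}$.
\end{lemma}

\begin{proof}
Consider the graded Hecke algebra of the dihedral group $\langle s,t\rangle$. Its elements have unique expressions $\sum_ww\,p_w$, with $p_w$ a polynomial in $\alpha_s,\alpha_t,z$. The variable $z$ is central, and $xr=r\,r(x)-z\langle x,\alpha_r\rangle$ for $r\in\{s,t\}$ and $x$ in the span of $\alpha_s,\alpha_t$. The intertwiners $\varphi_r=r\alpha_r+z$ satisfy $x\varphi_r=\varphi_r\,r(x)$, and they satisfy the braid relation \cite[Section 2]{KR}.

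Let $r_1\dotsm r_n$ be a reduced word for the longest element $w_0$, and put $\gamma_j=r_n\dotsm r_{j+1}\alpha_{r_j}$. In $\varphi_{r_1}\dotsm\varphi_{r_n}$, move each $\alpha_{r_j}$ to the right through the later intertwiners. The resulting expression $\sum_ww\,p_w$, read in the ordinary group ring, is
\[
(\gamma_1r_1+z)\dotsm(\gamma_nr_n+z)=w_0\,(\gamma_1+zs_{\gamma_1})\dotsm(\gamma_n+zs_{\gamma_n}).
\]
The two reduced words give the list $\beta_1,\dotsc,\beta_n$ and its reverse. Cancel $w_0$ and divide by $\prod_j(\beta_j+z)$.
\end{proof}

\begin{theorem}
\label{thm:virtual}
The pure virtual Artin group of every Coxeter matrix is locally indicable.
\end{theorem}

\begin{proof}
Let $W$ act on $\mathcal R[W]$ by $w(pu)=w(p)\,wuw^{-1}$, for $p\in\mathcal R$ and $u\in W$. Then $w(R_\beta)=R_{w\beta}$. Define
\[
\psi\colon\VA\to\mathcal R[W]^\times\rtimes W,\qquad\psi(\sigma_s)=(R_{\alpha_s},s),\quad\psi(\tau_w)=(1,w).
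\]
The braid relations hold by Lemma \ref{lem:YB}, and the mixed relations hold by equivariance. The second component of $\psi$ is $\pi_P$. So $\psi$ restricts to a homomorphism $\psi_1\colon\PVA\to\mathcal R[W]^\times$.

At $z=0$ every $R_\beta$ equals $1$, and hence $\psi_1$ is trivial there. At $z=\infty$ we have $R_\beta=s_\beta$, so $\psi$ specializes to a homomorphism into $W\rtimes W$. Its composition with the homomorphism $(u,w)\mapsto uw$ sends $\sigma_s$ to $1$ and $\tau_w$ to $w$. Therefore $\psi_1(g)$ takes the value $\pi_K(g)$ at $z=\infty$.

Let $G\le\PVA$ be nontrivial and finitely generated. If $G\le\KVA$, it maps onto $\Z$ by Lemma \ref{lem:both}. Otherwise $\psi_1(G)\neq1$. Then $G$ acts nontrivially by left multiplication on the free $K[[z]]$-module $K[[z]][W]$, and it acts trivially modulo $z$. By Lemma \ref{lem:deformation}, it maps onto $\Z$.
\end{proof}

\end{document}
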